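\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homf}{\operatorname{Hom}_{\rm f}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fx}{{\mathfrak x}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ww}{{\bf w}}

\begin{document}
\title[Enumerative $K$-theoretic Schubert calculus]
{On the Enumerative Meaning of $K$-Theoretic Schubert Structure Constants}
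\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schubert structure constants in cohomology count points. In $K$-theory they are Euler characteristics, and Brion determined their signs by means of vanishing theorems. We prove that for the variety of complete flags in ${\mathbb C}^n$, every structure constant in the basis of ideal sheaves is, up to its sign, the number of solutions of an explicit system of matrix equations. The same holds in the basis of dualizing sheaves. The main step is a strengthening of Kleiman transversality, proved with filtered representations of a star-shaped quiver. We relate these numbers to the structure constants of Grothendieck polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The quiver coefficients of Buch and Fulton \cite{BF} are nonnegative because they count something. This is a consequence of the component formula of Knutson, Miller and Shimozono \cite{KMS}, to which Yong \cite{Y} gave a combinatorial approach. The $K$-theoretic quiver coefficients are counts as well, up to sign \cite{Bu2,Mi}. Both families are special Schubert structure constants of flag varieties \cite{BSY}, and one would like to know what a general structure constant counts.

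In cohomology there is a geometric answer: the points of an intersection of three Schubert varieties in general position. Much of what is known about all structure constants at once rests on this fact. Examples are the vanishing criteria of Belkale \cite{Bel} and Purbhoo \cite{Pu}, the randomized algorithm of Pak and Robichaux \cite{PR}, and the recent theorem that these numbers lie in $\#{\rm P}/{\rm poly}$ \cite{Sand}.

In $K$-theory the intersection usually has positive dimension, and the structure constant is the Euler characteristic of a sheaf on it. Brion \cite{Br1} found its sign by showing that only one cohomology group is nonzero; see \cite{GK,AGM} for the equivariant theory. Counting rules exist for Grassmannians \cite{Bu1} and some further special families \cite{KZJ}. To our knowledge no counting interpretation, combinatorial or geometric, has been available in general. In this paper we give a geometric one.

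Let $X$ be the variety of complete flags in $V={\mathbb C}^n$, and let $N=\binom n2$ be its dimension. A Schubert variety $X_w$, of dimension $\ell(w)$, has a structure sheaf, a dualizing sheaf, and the ideal sheaf of its boundary. Their classes $\cO_w$, $\omega_w$ and $\cI_w$ form three bases of $K(X)$. The last one is dual to the first, and goes back to Kostant and Kumar \cite{KK}. Write
\begin{equation}\label{eqn:p}
\cI_u\cdot\cI_v=\sum_w p_{uv}^w\,\cI_w .
\end{equation}

To describe $p_{uv}^w$, take three general flags $F^1,F^2,F^3$ in $V$. In a second $n$-dimensional space $V'$, fix a flag $y$. Then choose flags $G^1,G^2,G^3$ in $V'$ that are general subject to $y$ having positions $u$, $v$, $w_0w$ with respect to them. We prove that
\[(-1)^{\ell(u)+\ell(v)-\ell(w)-N}\,p_{uv}^w\]
is the number of pairs of isomorphisms $A,B:V'\to V$ such that:
\begin{itemize}
\item[(i)] $A$ carries $G^1$ to $F^1$ and induces prescribed general maps on the successive quotients, and $B$ carries $G^2$ to $F^2$;
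\item[(ii)] the flag $x=Ay$ has position $w_0w$ with respect to $F^3$;
\item[(iii)] $(A-B)G^3_j\subseteq F^3_{j-1}$ and $(A-B)y_j\subseteq x_{j-1}$ for all $j$.
\end{itemize}
Each such $x$ lies in the usual triple intersection. Thus the auxiliary configuration in $V'$ selects finitely many points of that intersection, whatever its dimension.

This is a case of our main result (Theorem~\ref{thm:main} in Section~2), which treats any product of classes $\cI_w$ and $\cO_w$ having at least two factors of the first kind. The theorem has two limits. It counts solutions of equations, so it is not a tableau rule. It also reaches the structure constants of the basis $\cO_w$ only through cancellation-free sums over Bruhat intervals, and not one at a time.

In Section~3 we convert the Euler characteristic into a Chern number. The device is a ring isomorphism $K(X)\cong H^*(X)$ of the kind that Berget, Eur, Spink and Tseng \cite{BEST} use for permutohedral varieties. The Chern number is the expected number of solutions of our equations, but the vector bundle involved need not be globally generated, so excess solutions are a real possibility. Section~4 rules them out. The dimension count there builds on the method of Schofield \cite{Sch} and Crawley-Boevey \cite{CB} for general quiver representations. A precedent for using two independent configurations in a $K$-theoretic positivity problem is the work of Berget and Fink on matroids \cite{BeFi}. In Section~5 we discuss Grothendieck polynomials, and in Section~6 we prove Theorem~\ref{thm:main}.

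\section{Balanced tuples}

\subsection{Flags and Schubert classes}
We work over ${\mathbb C}$. For $w\in S_n$ put $r_w(k,j)=\#\{i\leq k\mid w(i)\leq j\}$. A flag $x$ has {\em position} $w$ with respect to a flag $F$ if $\dim(x_k\cap F_j)=r_w(k,j)$ for all $k,j$. These flags form the cell $X^\circ_w(F)$, with closure $X_w(F)$ and boundary $\partial X_w(F)$.

If $x\in X_w^\circ(F)$, there is an {\em adapted basis} $\epsilon_1,\ldots,\epsilon_n$: the space $x_k$ is spanned by $\epsilon_1,\ldots,\epsilon_k$, and $F_j$ by the $\epsilon_k$ with $w(k)\leq j$. In particular,
\begin{equation}\label{eqn:corner}
x_{k-1}\cap F_{w(k)}=x_k\cap F_{w(k)-1}=x_{k-1}\cap F_{w(k)-1}.
\end{equation}

The classes $\cO_w=[\cO_{X_w}]$, $\cI_w=[\cO_{X_w}(-\partial X_w)]$ and $\omega_w=[\omega_{X_w}]$ do not depend on $F$. Let $\chi:K(X)\to{\mathbb Z}$ be the Euler characteristic. We use the following standard identities (see \cite{Br2}):
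\begin{equation}\label{eqn:standard}
\chi(\cI_u\,\cO_{w_0v})=\delta_{uv},\qquad
\cI_u=\sum_{u'\leq u}(-1)^{\ell(u)-\ell(u')}\cO_{u'},\qquad
\omega_u=\cI_u\,\cI_{w_0}.
\end{equation}

\subsection{Models}
Fix $r\geq2$ and permutations $\ww=(w_1,\ldots,w_r)$. Set
\[d=N-\sum_{i=1}^r\bigl(N-\ell(w_i)\bigr).\]
For general flags $F=(F^1,\ldots,F^r)$ in $V$, the intersection of the $X_{w_i}(F^i)$ is empty or has dimension $d$.

Let $V'$ be a second $n$-dimensional space with a fixed flag $y$. A {\em model} for $\ww$ is a tuple $G=(G^1,\ldots,G^r)$ of flags in $V'$ such that $y$ has position $w_i$ with respect to $G^i$. The models form an irreducible variety, namely a product of orbits of the stabilizer of $y$.

For a flag $P$ in $V'$ and a flag $R$ in $V$, define
\begin{align*}
\fb(P,R)&=\{A\in\Hom(V',V)\mid AP_j\subseteq R_j\text{ for all }j\},\\
\fn(P,R)&=\{A\in\Hom(V',V)\mid AP_j\subseteq R_{j-1}\text{ for all }j\geq 1\}.
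\end{align*}
For $A_i\in\fb(G^i,F^i)$, let $\diag A_i$ be its image in the $n$-dimensional space
\[D_i=\fb(G^i,F^i)/\fn(G^i,F^i)=\bigoplus_j\Hom(G^i_j/G^i_{j-1},\,F^i_j/F^i_{j-1}).\]

\subsection{Main result}
Let $2\leq a\leq r$, and let $t=(t_1,\ldots,t_{a-1})$ with $t_i\in D_i$. A {\em balanced tuple} for $(F,G,t)$ is a flag $x\in\bigcap_iX^\circ_{w_i}(F^i)$ together with linear maps $A_1,\ldots,A_r:V'\to V$ such that
\begin{itemize}
\item $A_i\in\fb(G^i,F^i)\cap\fb(y,x)$ for $i\leq a$;
\item $A_i\in\fn(G^i,F^i)\cap\fn(y,x)$ for $i>a$;
\item $\diag A_i=t_i$ for $i<a$;
\item $A_1+\cdots+A_r=0$.
\end{itemize}
The triples $(F,G,t)$ form an irreducible variety, and ``general'' refers to a dense open subset of it. The following theorem is proved in Section~6.

\begin{thm}\label{thm:main}
For general $(F,G,t)$, the number of balanced tuples is finite and equals
\[(-1)^d\,\chi\bigl(\cI_{w_1}\cdots\cI_{w_a}\cdot\cO_{w_{a+1}}\cdots\cO_{w_r}\bigr).\]
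In each of these tuples, $A_1,\ldots,A_a$ are invertible.
\end{thm}

Each tuple is counted once, without multiplicity. By (\ref{eqn:standard}) we obtain:

\begin{cor}\label{cor:constants}
Up to the sign $(-1)^d$, the coefficient of $\cI_w$ in $\cI_u\,\cI_v$ is the number of balanced tuples for $\ww=(u,v,w_0w)$ and $a=2$. Likewise, the coefficient of $\omega_w$ in $\omega_u\,\omega_v$ is, up to this sign, their number for $\ww=(u,v,w_0,w_0w)$ and $a=3$.
\end{cor}

The statement in the introduction is the first of these, with $A_1=A$, $A_2=-B$ and $A_3=B-A$.

\begin{exa}
Let $n=2$, $a=r=3$ and $w_1=w_2=w_3=w_0$. Then $d=1$, and the predicted number is $-\chi({\mathbb P}^1,\cO(-3))=2$. Once their diagonals are fixed, $A_1$ and $A_2$ each depend on one parameter. The condition $A_1+A_2\in\fb(G^3,F^3)$ is a line in the plane of these two parameters. The condition $A_1y_1=A_2y_1$ is a conic. They meet in two points.
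\end{exa}

\begin{exa}
Let $n$ be arbitrary, $a=2$, $r=3$ and $w_1=w_2=w_0$. Let $X_{w_3}$ be the divisor on which $x_1\subseteq F^3_{n-1}=\ker f$. Here $d=N-1$ and $\cI_{w_0}^2=[\omega_X]$, so by Serre duality the predicted number is $n-1$.

Identify $V'$ with $V$ so that $G^1=F^1$ is the standard flag, $G^2=F^2$ is the opposite flag, and $t_1$ is the identity. Let $e$ span $y_1$ and put $z=A_1e$. Then $A_3=\lambda z\eta$, where $\lambda$ is a scalar and $\eta$ is a covector determined by the model. The matrix $A_1$ is upper unitriangular and $A_1+\lambda z\eta$ is lower triangular. Hence $(A_1)_{ij}=-\lambda z_i\eta_j$ for $i<j$, and
\[z_i=\frac{e_i}{1+\lambda c_i},\qquad\text{where }c_i=\sum_{j>i}\eta_je_j .\]
The remaining equation $\sum_if_ie_i/(1+\lambda c_i)=0$ has $n-1$ roots $\lambda$.
\end{exa}

\section{A Chern class formula}

\subsection{A resolution}
Let $Z_w(F)$ be the variety of arrays of subspaces $x_{kj}\subseteq F_j$, for $0\leq k,j\leq n$, that increase in both indices and satisfy $\dim x_{kj}=r_w(k,j)$. Define $\pi:Z_w(F)\to X$ by $x_k=x_{kn}$.

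For fixed $j$, the spaces $x_{kj}$ form a complete flag $S$ of $F_j$, with repetitions. Let $S'$ be the corresponding flag of $F_{j-1}$, and put $p=r_w(w^{-1}(j),j)$. The conditions linking the two flags are
\[S_i=S'_i\ \text{ for }i<p,\qquad S'_{i-1}\subset S_i\subset S_{i+1}\ \text{ for }p\leq i\leq j-1 .\]
Choose $S_{j-1},S_{j-2},\ldots,S_p$ in this order, for $j=1,\ldots,n$. This presents $Z_w(F)$ as a tower of $\ell(w)$ projective line bundles. Each step replaces one subspace $S'_i$ of a complete flag of $V$ by $S_i$, and the steps lead from $F$ to $x$.

The image of $\pi$ is $X_w(F)$, and over $X_w^\circ(F)$ we must have $x_{kj}=x_k\cap F_j$. So $Z_w(F)$ is the Bott--Samelson resolution for a reduced word of $w$; compare \cite{Mag}. Its boundary $\partial Z_w$ is the sum of the divisors $S_i=S_i'$. It is known (see \cite{Br2}) that in $K$-theory
\begin{equation}\label{eqn:push}
\pi_*[\cO_{Z_w}]=\cO_w,\qquad \pi_*[\cO_{Z_w}(-\partial Z_w)]=\cI_w .
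\end{equation}

We denote tautological bundles by the same letters as their fibers, and omit pullbacks. Define
\[\cB=\bigoplus_{k=1}^nx_k,\qquad
\cB_w=\bigoplus_{k=1}^nx_{k,w(k)},\qquad
\cN_w=\bigoplus_{k=1}^nx_{k-1,w(k)-1}.\]
The first bundle lives on $X$ and has rank $N+n$. The other two live on $Z_w$ and have ranks $N-\ell(w)+n$ and $N-\ell(w)$.

\subsection{From $K$-theory to cohomology}
Given a ring homomorphism $\zeta:K(Y)\to H^*(Y)$, call a line bundle $L$ on $Y$ {\em simple} if $\zeta(L^*)=1+c_1(L)=c(L)$.

\begin{lemma}\label{lemma:step}
Let $E$ be an extension of two simple line bundles $E_1,E_2$ on a smooth projective variety $Y$. Let $q:{\mathbb P}(E)\to Y$ be the bundle of lines $L\subset E$. Then $\zeta$ extends to ${\mathbb P}(E)$ so that $L$ and $E/L$ are simple, and
\[\zeta(q_*f)=-q_*\bigl(\zeta(f)\,c(L)\bigr)\quad\text{for all }f\in K({\mathbb P}(E)).\]
\end{lemma}
\begin{proof}
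The ring $K({\mathbb P}(E))$ is generated over $K(Y)$ by $L^*$, with the single relation $(L^*-E_1^*)(L^*-E_2^*)=0$. Since $(c_1(L)-c_1(E_1))(c_1(L)-c_1(E_2))=0$, we may set $\zeta(L^*)=c(L)$. Then $(E/L)^*=E_1^*+E_2^*-L^*$ is sent to $c(E/L)$.

By the projection formula, it suffices to check the identity on the basis $1,(E/L)^*$. For $f=1$ both sides are $1$, because $q_*c_1(L)=-1$. For $f=(E/L)^*$ the left side is zero, and the right side is $-q_*q^*c(E)=0$.
\end{proof}

Let $L_k=x_k/x_{k-1}$. The ring $K(X)$ is generated by the classes $L_k^*-1$, and $H^*(X)$ by the classes $c_1(L_k)$. In both cases the relations are the elementary symmetric polynomials in the generators. So there is a unique isomorphism $\zeta:K(X)\to H^*(X)$ for which every $L_k$ is simple.

\begin{lemma}\label{lemma:classes}
For $f\in K(X)$ we have $\chi(f)=(-1)^N\int_X\zeta(f)\,c(\cB)$. Moreover,
\[\zeta(\cO_w)=(-1)^{N-\ell(w)}\pi_*\bigl(c(\cN_w)^{-1}\bigr),\qquad
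\zeta(\cI_w)=(-1)^{N-\ell(w)}\pi_*\bigl(c(\cB_w)^{-1}\bigr).\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:step} along the tower $Z_w$. At every stage the successive quotients of the current flag are simple. Hence the resulting map $\zeta$ on $K(Z_w)$ commutes with $\pi^*$.

The line chosen at a given step is $S_i/S'_{i-1}$. For fixed $j$, the classes of these lines add up to
\[\sum_{i=p}^{j-1}(S_i-S'_{i-1})=\sum_{i\leq j-1}S_i-\sum_{i\leq j-2}S'_i-S'_{p-1}.\]
Here $S'_{p-1}=x_{k-1,w(k)-1}$ for $k=w^{-1}(j)$. The sum over $j$ telescopes to $\sum_{k<n}x_k-\cN_w$. Since $x_n$ is trivial, we obtain
\begin{equation}\label{eqn:rr}
\chi(Z_w,g)=(-1)^{\ell(w)}\int_{Z_w}\zeta(g)\,\frac{c(\cB)}{c(\cN_w)}\qquad\text{for }g\in K(Z_w).
\end{equation}
For $w=w_0$ we have $\cN_w=0$, and $g=\pi^*f$ gives the first claim. For arbitrary $w$, the same choice of $g$ and (\ref{eqn:push}) give
\[(-1)^N\int_X\zeta(\cO_w)\,\zeta(f)\,c(\cB)=(-1)^{\ell(w)}\int_X\pi_*\bigl(c(\cN_w)^{-1}\bigr)\,\zeta(f)\,c(\cB).\]
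The classes $\zeta(f)c(\cB)$ exhaust $H^*(X)$, so the formula for $\zeta(\cO_w)$ follows by Poincar\'e duality.

Finally, the map $S_i/S'_{i-1}\to S_{i+1}/S'_i$ vanishes simply along the divisor $S_i=S'_i$ and nowhere else. For fixed $j$, the composite of these maps goes from the simple line bundle $S_p/S'_{p-1}=x_{k,w(k)}/x_{k-1,w(k)-1}$ to the trivial bundle $F_j/F_{j-1}$. Therefore
\[\cO(-\partial Z_w)\cong\bigotimes_k x_{k,w(k)}/x_{k-1,w(k)-1},\qquad
\zeta\bigl(\cO(-\partial Z_w)\bigr)=\frac{c(\cN_w)}{c(\cB_w)}.\]
Taking $g=\cO(-\partial Z_w)\cdot\pi^*f$ in (\ref{eqn:rr}) gives the formula for $\zeta(\cI_w)$ in the same way.
\end{proof}

For general $F$, Kleiman's theorem \cite{Kl} shows that the fiber product
\[\Phi=Z_{w_1}(F^1)\times_X\cdots\times_XZ_{w_r}(F^r)\]
is transverse. It is empty or smooth of pure dimension $d$. Put $\cE_i=\cB_{w_i}$ for $i\leq a$, put $\cE_i=\cN_{w_i}$ for $i>a$, and let $\cE=\bigoplus_i\cE_i$. Since $\zeta$ is multiplicative, Lemma~\ref{lemma:classes} yields:

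\begin{prop}\label{prop:chern}
For $1\leq a\leq r$,
\[(-1)^d\,\chi\bigl(\cI_{w_1}\cdots\cI_{w_a}\cdot\cO_{w_{a+1}}\cdots\cO_{w_r}\bigr)=\int_\Phi\frac{c(\cB)}{c(\cE)}.\]
\end{prop}

A model turns these bundles into bundles of matrices. Let $\epsilon^i_1,\ldots,\epsilon^i_n$ be a basis of $V'$ adapted to $y$ and $G^i$. Send an element $(v_1,\ldots,v_n)$ of $\cE_i$ to the map $\epsilon^i_k\mapsto v_k$. On fibers this gives
\begin{equation}\label{eqn:embed}
\cB_{w_i}\subseteq\fb(G^i,F^i)\cap\fb(y,x),\qquad \cN_{w_i}\subseteq\fn(G^i,F^i)\cap\fn(y,x),
\end{equation}
with equality when $x\in X^\circ_{w_i}(F^i)$. Similarly, $\cB$ is the bundle with fibers $\fb(y,x)$.

\section{Transversality and filtered quiver representations}

For a flag $x$ in $V$, write $\fn_i(x)=\fn(G^i,F^i)\cap\fn(y,x)$. The aim of this section is the following result.

\begin{thm}\label{thm:transverse}
For general flags $F$ and a general model $G$, the sum $\fn_1(x)+\cdots+\fn_r(x)$ is direct for every $x\in\bigcap_iX^\circ_{w_i}(F^i)$.
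\end{thm}

If $(V',y,G)=(V,x,F)$, then $\fn_i(x)$ is the conormal space of $X^\circ_{w_i}(F^i)$ at $x$, and directness is Kleiman transversality. So each single $x$ has a dense open set of good models. The theorem says that one model serves the whole $d$-dimensional family of flags $x$.

\subsection{Two filtered representations}
Let $Q$ be the quiver with a central vertex $c$ and $r$ arms
\[(i,0)\to(i,1)\to\cdots\to(i,n-1)\to c .\]
A {\em filtered representation} $R$ of $Q$ has a chain of subrepresentations $R_0\subseteq R_1\subseteq\cdots\subseteq R_n=R$. We set $R_{-1}=0$. A linear map between filtered vector spaces is {\em filtered} if it sends the $k^{th}$ step into the $k^{th}$ step for all $k$. We write $\Homf$ for the space of such maps.

For $x\in\bigcap_iX^\circ_{w_i}(F^i)$, define $M=M(F,x)$ by
\[M(c)=V,\quad M(i,j)=F^i_j,\qquad M_k(c)=x_k,\quad M_k(i,j)=x_k\cap F^i_j,\]
with inclusions as arrows. For a model $G$, define $T=T(G)$ by
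\[T(c)=(V')^{\oplus r}/\Delta,\qquad T(i,j)=G^i_{j+1}.\]
Here $\Delta$ is the diagonal copy of $V'$. The arrows within an arm are inclusions, and $T(i,n-1)=V'$ maps to $T(c)$ through the $i^{th}$ summand. Let $T_k(i,j)=y_{k+1}\cap G^i_{j+1}$, and let $T_k(c)$ be the image of $y_{k+1}^{\oplus r}$, where $y_{n+1}=V'$.

A linear map $T(c)\to V$ is a tuple $(A_1,\ldots,A_r)$ with sum zero. It extends to a morphism of representations exactly when $A_i\in\fn(G^i,F^i)$ for all $i$. That morphism is filtered exactly when $A_i\in\fn(y,x)$ for all $i$. Hence the sum of the $\fn_i(x)$ is direct if and only if there is no nonzero filtered morphism $T(G)\to M(F,x)$.

The dimensions of all $M_k(v)$ and $T_k(v)$ depend only on $\ww$. Fix filtered vector spaces $M(v)$ and $T(v)$ with these dimensions. Let ${\sf R}_M$ and ${\sf R}_T$ be the vector spaces of all choices of filtered arrows, and let $H_M$ and $H_T$ be the groups of filtered changes of basis. Let ${\sf R}\supseteq{\sf R}_M$ and $H\supseteq H_M$ be defined in the same way, ignoring the filtration of $M$.

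\begin{lemma}\label{lemma:open}
The points isomorphic to some $M(F,x)$ form a dense open subset of ${\sf R}_M$. The points isomorphic to some $T(G)$ form a dense open subset of ${\sf R}_T$.
\end{lemma}
\begin{proof}
The first set consists of those $M$ whose arrows are injective on every $M/M_k$. This is a nonempty open condition.

For the second, consider two open conditions on $T$, both satisfied by $T(G)$. The arrows within each arm should be injective on every $T/T_k$, for $k\geq-1$. And in each nonzero $T_k/T_{k-1}$, any $r-1$ of the $r$ lines at the vertices $(i,n-1)$ should span the space at $c$. If these hold, the map $\bigoplus_iT(i,n-1)\to T(c)$ is onto in each step of the filtration. Its kernel projects to each $T(i,n-1)$ by an isomorphism of filtered spaces. Identifying this kernel with $V'$ exhibits $T$ as some $T(G)$.
\end{proof}

\subsection{Two-term complexes}
Let $R,R'$ be representations of $Q$. Suppose that for all vertices $v,v'$ we are given a subquotient $\fa(v,v')$ of $\Hom(R(v),R'(v'))$, compatible with composition by the arrows of $R$ and $R'$. There is then a complex
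\[\fa(R,R'):\quad \fa^0=\bigoplus_v\fa(v,v)\ \stackrel{\delta}{\longrightarrow}\ \fa^1=\bigoplus_{\alpha:v\to v'}\fa(v,v'),\]
where $(\delta f)_\alpha=R'_\alpha f_v-f_{v'}R_\alpha$. Let $h^0$ and $h^1$ be the dimensions of its kernel and cokernel. They are upper semicontinuous functions of the arrows. Their difference $e(\fa)=\dim\fa^0-\dim\fa^1$ does not depend on the arrows.

\begin{lemma}\label{lemma:euler}
We have $e\bigl(\Homf(T,M)\bigr)=-d$ and $e\bigl(\Hom(M,M)/\Homf(M,M)\bigr)=d$.
\end{lemma}
\begin{proof}
The representation $T_{k-1}/T_{k-2}$ has dimension $r-1$ at $c$, dimension $1$ at $(i,j)$ for $j\geq w_i(k)-1$, and dimension $0$ elsewhere. Summing along each arm gives
\[e\bigl(\Hom(T_{k-1}/T_{k-2},M_{k-1})\bigr)=\sum_ir_{w_i}(k-1,w_i(k)-1)-(k-1).\]
The sum over $1\leq k\leq n$ is $\sum_i(N-\ell(w_i))-N=-d$. Similarly, for $k<l$,
\[e\bigl(\Hom(M_k/M_{k-1},M_l/M_{l-1})\bigr)=1-\#\{i\mid w_i(k)<w_i(l)\},\]
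and the sum over all $k<l$ is $d$.
\end{proof}

Now let $M\in{\sf R}_M$, and let $U_0\subseteq\cdots\subseteq U_n$ be subrepresentations with $U_k\subseteq M_k$. Define
\begin{align*}
\fu(v,v')&=\Homf(T(v),M(v'))\big/\{g\mid gT_k(v)\subseteq U_k(v')\text{ for all }k\},\\
\fx(v,v')&=\{f:M(v)\to M(v')\mid fU_k(v)\subseteq M_k(v')\text{ for all }k\}\big/\Homf(M(v),M(v')).
\end{align*}
These give complexes $\fu(T,M)$ and $\fx(M,M')$ for all $T\in{\sf R}_T$ and $M'\in{\sf R}_M$. Their cohomology depends on $T$ and $M'$ only up to filtered isomorphism. Observe that a model $G$ provides both a representation $T(G)$ and a representation $M(G,y)$.

\begin{lemma}\label{lemma:dual}
If $M=M(F,x)$ and $G$ is any model, then
\[h^1\bigl(\fu(T(G),M)\bigr)\leq h^0\bigl(\fx(M,M(G,y))\bigr).\]
\end{lemma}
\begin{proof}
Let $\fn_U$ be the space of maps $A:V'\to V$ with $Ay_k\subseteq U_{k-1}(c)$ for all $k$. Put
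\[C=\fn(y,x)\big/\bigl(\fn_1(x)+\cdots+\fn_r(x)+\fn_U\bigr).\]
We show that $h^1(\fu)\leq\dim C\leq h^0(\fx)$.

Using an adapted basis, any filtered map on $T(i,j-1)$ extends to a filtered map on $T(i,j)$. So we may work along each arm toward $c$, and modify a given element of $\Homf(T,M)^1$ by coboundaries until it is supported on the $r$ arrows into $c$. It is then a tuple $(b_1,\ldots,b_r)$ of elements of $\fn(y,x)$. Coboundaries from the vertex $c$ give all such tuples with sum zero, so the class depends only on $\sum_ib_i$. Thus $\fn(y,x)$ surjects onto $H^1(\fu)$.

This surjection kills $\fn_U$ by the definition of $\fu$. It also kills each $A\in\fn_i(x)$. Indeed, the restrictions of $A$ to the spaces of the $i^{th}$ arm form a cochain whose coboundary is $A$ on the last arrow and zero elsewhere. This proves the first inequality.

For the second, use the trace pairing between $\Hom(V',V)$ and $\Hom(V,V')$. The annihilator of $\fn(y,x)$ is the space $\fb(x,y)$ of maps sending each $x_k$ into $y_k$. The annihilator of $\fn_i(x)$ is $\fb(F^i,G^i)+\fb(x,y)$. That of $\fn_U$ consists of the maps sending each $U_k(c)$ into $y_k$.

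An element of $C^*$ is therefore a map $f:V\to V'$, taken modulo $\fb(x,y)$, such that $fU_k(c)\subseteq y_k$ for all $k$, and such that $f$ is congruent to some $f_i\in\fb(F^i,G^i)$ for each $i$. Since $U_k(i,j)\subseteq U_k(c)\subseteq x_k$, we have $f_iU_k(i,j)\subseteq y_k\cap G^i_j$. Place $f$ at the vertex $c$ and the restrictions of $f_i$ on the $i^{th}$ arm. The result is a cocycle in $\fx^0$. Hence the image of $H^0(\fx)$ in $\fx(c,c)$ contains $C^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transverse}}
The pairs $(F,G)$ for which the conclusion fails form a constructible set. Suppose this set is dense.

The group $H_T\times H_M$ has finitely many orbits on $\bigoplus_v\Homf(T(v),M(v))$, since each orbit contains a tuple of partial permutation matrices. So by Lemma~\ref{lemma:open} there is one tuple $\phi=(\phi_v)\neq0$ of filtered maps with the following properties. Let
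\[{\sf A}=\{(T,M)\in{\sf R}_T\times{\sf R}_M\mid \phi\text{ is a morphism }T\to M\},\]
which is a linear space, and let $\Gamma=H_T\times H$. Then $\Gamma\cdot{\sf A}$ is dense in ${\sf R}_T\times{\sf R}$, and at a general point of ${\sf A}$ the representation $M$ is isomorphic to some $M(F,x)$.

Put $U_k(v)=\phi_v(T_k(v))$. These spaces form subrepresentations of $M$ at every point of ${\sf A}$, and we use them to define $\fu$ and $\fx$. Let $\fz(v,v')$ and $\fc(v,v')$ be the kernel and cokernel of
\begin{equation}\label{eqn:four}
\begin{gathered}
\Homf(T(v),T(v'))\oplus\Homf(M(v),M(v'))\longrightarrow\Homf(T(v),M(v')),\\
(g,f)\mapsto f\phi_v-\phi_{v'}g .
\end{gathered}
\end{equation}
Note that ${\sf A}=\fz^1$. A map that sends each $T_k(v)$ into $U_k(v')$ has the form $\phi_{v'}g$ with $g$ filtered, so $\fc$ is a quotient of $\fu$. Let $\fs$ be the kernel of the map $\fx\to\fc$ given by $f\mapsto f\phi_v$.

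For any two points $\sigma=(T,M)$ and $\sigma'=(T',M')$ of ${\sf A}$, we get complexes $\fc(\sigma,\sigma')$ and $\fs(\sigma,\sigma')$. They use the arrows of $\sigma$ on the source and those of $\sigma'$ on the target. We will derive two incompatible bounds on $h^0(\fs(\sigma,\sigma))$ for general $\sigma$.

\medskip
\noindent{\em The upper bound.}
Let $\Sigma=\Gamma\cdot({\sf A}\times\{\phi\})$, a set of triples consisting of two representations and a morphism. It dominates ${\sf R}_T\times{\sf R}$. The scalars in $H_T$ rescale the morphism and fix the representations. Hence
\begin{equation}\label{eqn:dominant}
\dim\Sigma>\dim{\sf R}_T+\dim{\sf R}.
\end{equation}

By generic smoothness, $\dim\Sigma$ is the rank of the differential of $\Gamma\times{\sf A}\to\Sigma$ at $(1,\sigma)$, for general $\sigma$. The kernel of this differential is the space of pairs $(g,f)$ in the Lie algebra of $\Gamma$ such that $f\phi=\phi g$ and $\delta f$ is filtered.

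Sending such a pair to the class of $f$ maps this space to $H^0(\fs(\sigma,\sigma))$, with kernel $\fz^0$. The map is onto: if $f$ represents a cocycle and $f\phi=\phi g+f'\phi$ with $g$ and $f'$ filtered, then $(g,f-f')$ is a preimage. Thus
\[\dim\Sigma=\dim\Gamma-e(\fz)-h^0(\fs(\sigma,\sigma)).\]
Next,
\[\dim\Gamma-\dim{\sf R}_T-\dim{\sf R}=e(\Homf(T,T))+e(\Hom(M,M)),\]
while (\ref{eqn:four}) gives
\[e(\fz)=e(\Homf(T,T))+e(\Homf(M,M))-e(\Homf(T,M))+e(\fc).\]
Substitute these into (\ref{eqn:dominant}). By Lemma~\ref{lemma:euler} all other terms cancel, and we are left with
\begin{equation}\label{eqn:upper}
h^0(\fs(\sigma,\sigma))<-e(\fc).
\end{equation}

\medskip
\noindent{\em The lower bound.}
Let $\sigma=(T,M)$ be general, and then let $\sigma'=(T',M')$ be a second general point of ${\sf A}$. Semicontinuity and the definition of $\fs$ give
\begin{equation}\label{eqn:first}
h^0(\fs(\sigma,\sigma))\geq h^0(\fs(\sigma,\sigma'))\geq h^0(\fx(M,M'))-h^0(\fc(\sigma,\sigma')).
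\end{equation}
By Lemma~\ref{lemma:open}, we can choose a model $G$ such that $M(G,y)$ minimizes the function $h^0(\fx(M,\cdot))$ on ${\sf R}_M$.

The function $h^1(\fu(\cdot,M))$ attains its minimum on a dense open $H_T$-stable subset of ${\sf R}_T$. Since $\Gamma\cdot{\sf A}$ is dense, this subset meets the projection of ${\sf A}$, and so it contains $T'$. With Lemma~\ref{lemma:dual}, we obtain
\begin{align*}
h^0(\fx(M,M'))&\geq h^0(\fx(M,M(G,y)))\geq h^1(\fu(T(G),M))\\
&\geq h^1(\fu(T',M))\geq h^1(\fc(\sigma',\sigma)).
\end{align*}
The last step holds because $\fc(\sigma',\sigma)$ is a quotient of $\fu(T',M)$.

Both $(\sigma,\sigma')$ and $(\sigma',\sigma)$ are general points of ${\sf A}\times{\sf A}$. Hence $h^1(\fc(\sigma',\sigma))=h^1(\fc(\sigma,\sigma'))$, and (\ref{eqn:first}) becomes
\[h^0(\fs(\sigma,\sigma))\geq h^1(\fc(\sigma,\sigma'))-h^0(\fc(\sigma,\sigma'))=-e(\fc).\]
This contradicts (\ref{eqn:upper}).\qed

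\subsection{Passing to the boundary}
We need a version of Theorem~\ref{thm:transverse} for the closed Schubert varieties.

\begin{prop}\label{prop:boundary}
Let $1\leq a\leq r$, and let $F$ and $G$ be general. Suppose that $x\in\bigcap_iX_{w_i}(F^i)$, and that $A_1,\ldots,A_r\in\fb(y,x)$ have sum zero. Suppose also that $A_a\in\fb(G^a,F^a)$, and that $A_i\in\fn(G^i,F^i)$ for $i\neq a$. Then every $A_i$ is zero.
\end{prop}
\begin{proof}
We use induction on $\sum_i\ell(w_i)$. Let $P_\ww$ be the product of $X^r$ with the closure of the variety of models. It is irreducible, and it contains $P_{\ww'}$ whenever $w'_i\leq w_i$ for all $i$.

The hypotheses are closed conditions. So the nonzero solutions, taken up to a scalar, form a scheme that is projective over $P_\ww$. If the proposition fails, an irreducible component $Y$ of this scheme maps onto $P_\ww$. Let $w'_i\leq w_i$ be the position of $x$ with respect to $F^i$ at a general point of $Y$. Then $x\in\bigcap_iX_{w_i'}(F^i)$ on all of $Y$.

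If $\ww'\neq\ww$, the part of $Y$ over $P_{\ww'}$ contradicts the induction hypothesis. So $\ww'=\ww$, and for general $(F,G)$ there is a nonzero solution with $x\in\bigcap_iX^\circ_{w_i}(F^i)$.

For such a solution, $A_i\epsilon^i_k\in x_k\cap F^i_{w_i(k)}$. By (\ref{eqn:corner}), $A_i$ lies in $\fn(G^i,F^i)$ if and only if it lies in $\fn(y,x)$. Hence $A_i\in\fn_i(x)$ for $i\neq a$. Since the sum is zero, $A_a$ lies in $\fn(y,x)$, and therefore in $\fn_a(x)$. This contradicts Theorem~\ref{thm:transverse}.
\end{proof}

\section{Relations to Grothendieck polynomials}

The classes $\cO_w$ are represented by Grothendieck polynomials. Write $\cO_u\,\cO_v=\sum_wc_{uv}^w\,\cO_w$. Brion's theorem \cite{Br1} states that
\[(-1)^{\ell(u)+\ell(v)-\ell(w)-N}c_{uv}^w\geq0.\]
The proof of Theorem~\ref{thm:main} does not use this inequality, but combining the two gives:

\begin{cor}\label{cor:groth}
For $\ww=(u,v,w)$, $a=2$ and general $(F,G,t)$, the number of balanced tuples is
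\[\sum_{u'\leq u}\bigl|c_{u'w}^{\,w_0v}\bigr|.\]
It is positive if and only if $X_u(F^1)\cap X_v(F^2)\cap X_w(F^3)$ is nonempty.
\end{cor}
\begin{proof}
By (\ref{eqn:standard}), we have $\chi(\cI_u\cI_v\cO_w)=\sum_{u'\leq u}(-1)^{\ell(u)-\ell(u')}c_{u'w}^{\,w_0v}$. By Brion's theorem, each nonzero term has sign $(-1)^d$. The formula now follows from Theorem~\ref{thm:main}.

A balanced tuple gives a point of the intersection. Conversely, suppose the intersection is nonempty. If $d>0$, it is complete of positive dimension, so it is not contained in the affine cell $X_u^\circ(F^1)$. It therefore stays nonempty when $u$ is replaced by some $u'$ that $u$ covers. After $d$ such steps we reach a nonempty intersection of dimension zero, and this contributes a positive term to the sum.
\end{proof}

These counts determine all the $c_{uv}^w$ by M\"obius inversion. A single constant corresponds to the case $a=1$, where our method gives the following.

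\begin{cor}\label{cor:bundle}
Let $\ww=(w_0w,u,v)$ and $a=1$. For general $F$ and $G$, the sum map $\cE\to\cB$ is injective on every fiber over $\Phi$. Its cokernel is a vector bundle of rank $d$ with top Chern number $(-1)^dc_{uv}^w$.
\end{cor}
\begin{proof}
Injectivity follows from (\ref{eqn:embed}) and Proposition~\ref{prop:boundary}. The Chern number is given by Proposition~\ref{prop:chern} and (\ref{eqn:standard}).
\end{proof}

When $a=1$ there is no diagonal to prescribe, and we do not know a section of this bundle that always has finitely many zeros. An enumerative meaning for each $c_{uv}^w$ separately remains open.

\section{Proof of Theorem~\ref{thm:main}}

Let $q:P\to\Phi$ be the bundle of lines in $\cE\oplus\cO$. By (\ref{eqn:embed}), a point of $P$ consists of a point of $\Phi$ and a nonzero vector $(A_1,\ldots,A_r,s)$ up to scale, where the $A_i$ are matrices and $s$ is a scalar. The formula
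\[\theta(A_1,\ldots,A_r,s)=\Bigl(\sum_iA_i,\ \diag A_1-st_1,\ \ldots,\ \diag A_{a-1}-st_{a-1}\Bigr)\]
defines a section $\theta$ of the vector bundle
\[{\mathcal H}=\cO_P(1)\otimes\bigl(\cB\oplus\cO^{\oplus(a-1)n}\bigr).\]

The bundle $\cE$ has rank $N-d+an$, so $P$ has dimension $N+an$. This is also the rank of ${\mathcal H}$. The standard pushforward formula $q_*\sum_{m\geq0}c_1(\cO_P(1))^m=c(\cE)^{-1}$ (see \cite[Chapter~3]{Fu}) gives
\[\int_Pc_{\rm top}({\mathcal H})=\int_\Phi\frac{c(\cB)}{c(\cE)}.\]
By Proposition~\ref{prop:chern}, this is the number in the theorem. It remains to show that, for general $(F,G,t)$, the zero scheme of $\theta$ is finite and reduced and its points are the balanced tuples.

At a zero with $s=0$, we have $\diag A_i=0$ for $i<a$. Hence $A_i\in\fn(G^i,F^i)$ for all $i\neq a$. By Proposition~\ref{prop:boundary} every $A_i$ vanishes, which is impossible. So we may set $s=1$.

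Now fix $G$ and general flags $F^2,\ldots,F^r$, and let $F^1$ and $t$ vary with $t_1$ invertible. Such choices form a smooth irreducible variety $\Lambda$ of dimension $N+(a-1)n$. Put
\[\Phi'=Z_{w_2}(F^2)\times_X\cdots\times_XZ_{w_r}(F^r).\]
Let $W$ be the open subset of the total space of $\cE_2\oplus\cdots\oplus\cE_r$ over $\Phi'$ on which $A_1:=-(A_2+\cdots+A_r)$ is invertible. By Kleiman's theorem, $W$ is empty or smooth of pure dimension $N+(a-1)n$. Define
\[\Psi:W\to\Lambda,\qquad F^1=A_1G^1,\quad t_i=\diag A_i\ \text{ for }i<a.\]

We claim that the zero scheme of $\theta$ is the fiber of $\Psi$ over $(F^1,t)$. On the zero scheme, $\diag A_1=t_1$ is invertible. So $A_1$ is an isomorphism that carries $G^1$ to $F^1$. The array $(x_{kj})\in Z_{w_1}(F^1)$ satisfies $x_{kj}\supseteq A_1(y_k\cap G^1_j)$, and both sides have rank $r_{w_1}(k,j)$. Thus
\[x_{kj}=A_1(y_k\cap G^1_j).\]
Conversely, on the fiber of $\Psi$ the map $A_1\in\fb(y,x)$ is invertible, so $x=A_1y$. The displayed formula then defines a point of $Z_{w_1}(F^1)$ over $x$, at which $A_1\in\cB_{w_1}$. These two constructions are mutually inverse morphisms of schemes, which proves the claim.

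The source and target of $\Psi$ are smooth of the same dimension. By generic smoothness, a general fiber is finite and reduced. A general fiber also avoids any given closed subset of $W$ of smaller dimension. We apply this to two subsets. The first is the locus where $x\notin X^\circ_{w_i}(F^i)$ for some $i\geq2$, which has smaller dimension by Kleiman's theorem. The second is the locus where one of $A_2,\ldots,A_a$ is singular. It has smaller dimension because, over the open cell, a general element of $\cB_{w_i}$ is invertible.

Finally, $x=A_1y$ has position $w_1$ with respect to $F^1=A_1G^1$. So at every zero of $\theta$, the flag $x$ lies in all the open cells, and $A_1,\ldots,A_a$ are invertible. Over the open cells the resolutions are isomorphisms and the inclusions (\ref{eqn:embed}) are equalities. The zeros of $\theta$ are therefore exactly the balanced tuples.\qed

\end{document}
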